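\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath}
\newcommand{\av}{_{\mathrm{av}}}
\newcommand{\ash}{\operatorname{arsinh}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title{Correlations and domain-wall energies in the two-dimensional Ising spin
glass with Gaussian interactions: Rigorous scaling relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive rigorous relations between the spin-glass correlation function $G$
and the stiffness of the Ising spin glass with Gaussian interactions. At every
size $L$ and temperature $T$, the quantity $1-G$ equals $T/(T+D)$ up to
universal constants, where $D$ is the mean magnitude of the domain-wall free
energy. In two dimensions, $D$ differs from its ground-state value by at most
$O(LT^{3/2}\sqrt{\ln(1/T)})$. Together these bounds prove that the finite-size
thermal exponent obeys $1/\nu=-\theta$, where $\theta$ is the zero-temperature
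stiffness exponent. The scaling law holds uniformly for sizes up to
$T^{-3/[2(1-\theta)]+o(1)}$. We also show that the bulk correlation length
diverges at least as fast as $1/T$. The equality $\nu=-1/\theta$ for the bulk
length is not proved.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The scaling theory of spin glasses\cite{bray:84,mcmillan:84,fisher:88} rests on
two assumptions. One is that an excitation of size $L$ has a typical free
energy of order $L^\theta$, with the exponent $\theta$ found at $T=0$. The
other is that these free energies have a density at zero of order
$L^{-\theta}$, so that the excitation is thermally active with probability of
order $TL^{-\theta}$. In two dimensions $\theta$ is negative, and the theory
predicts a correlation length $\xi\sim T^{-\nu}$ with
\begin{equation}
1/\nu=-\theta \, .
\label{eq:nu}
\end{equation}

The evidence for Eq.~(\ref{eq:nu}) has been numerical. An early
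simulation\cite{liang:92} gave $\nu=2.0\pm0.2$, in conflict with it.
Katzgraber, Lee, and Young\cite{katzgraber:04} found that this is an effective
exponent which grows toward $3.45$ on cooling, and Houdayer and
Hartmann\cite{houdayer:04} obtained a compatible value. Later work has given
$1/\nu=0.283(6)$ from finite-size scaling\cite{fernandez:16} and
$\theta=-0.2793(3)$ from exact ground states.\cite{khoshbakht:18}

Much less is known rigorously. Chatterjee\cite{chatterjee:23} has proved
disorder chaos and bounds on droplets at $T=0$. At $T>0$, Contucci and
Unguendoli\cite{contucci:04} bound the correlation function at distance $k$ from
below by $1-c_kT$, where $c_k$ diverges with $k$. These results do not relate
thermal correlations to $\theta$.

Here we prove a form of the second assumption at all sizes and temperatures, and
the first in an explicit range of sizes that diverges as $T\to0$. This gives
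Eq.~(\ref{eq:nu}) for the finite-size exponent. We use the fact that the
distribution of the interactions, seen in the gauge of an equilibrium spin
configuration, is log-concave. Reference~\onlinecite{overlap:26} uses this fact,
with the Brascamp-Lieb inequality, to study the free energy as a function of the
bond variances.

\section{Model and Observables}
\label{sec:model}

We write the Hamiltonian as
\begin{equation}
{\cal H}_J(S)=-\sum_{e=1}^{m}J_e\,\phi_e(S) \, ,
\end{equation}
where $S$ is a configuration of finitely many Ising spins, each $\phi_e$ is a
product of spins, and the $J_e$ are independent standard Gaussian variables.
Thermal averages at $T=1/\beta$ are denoted by $\langle\cdots\rangle$ and
disorder averages by $[\cdots]\av$.

Let $\phi$ be a nonconstant product of spins. Let $Z_\pm$ be the partition
functions restricted to $\phi=\pm1$, and put $F_\pm=-T\ln Z_\pm$ and
$\Delta F=F_--F_+$. We compare the correlation function and the stiffness,
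\begin{equation}
G=[\langle\phi\rangle^2]\av \, ,\qquad D(T)=[\,|\Delta F(T)|\,]\av \, .
\end{equation}
At $T=0$, $\Delta F$ is a difference of ground-state energies.

We consider two geometries on the $L\times L$ square lattice with $L\ge3$. Both
have $m\le2L^2$.

In the \textit{domain-wall geometry} the lattice has columns $1,\dots,L+1$, and
the last column is a copy of the first multiplied by one additional Ising spin
$\epsilon$. This is a thermal boundary condition.\cite{wang:14} The transverse
direction is periodic or free. We take $\phi=\epsilon$, which is the product of
the two end spins of any row. Then $G$ is the end-to-end spin-glass correlation
function, and $\Delta F$ is the difference between the antiperiodic and periodic
free energies. The stiffness exponent has its usual definition,
\begin{equation}
D(0)=L^{\theta+o(1)} \, .
\label{eq:theta}
\end{equation}
Statements involving $\theta$ assume that this exponent exists. The inequalities
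below do not.

In the \textit{periodic geometry}, used in Ref.~\onlinecite{katzgraber:04}, we
take $\phi=S_0S_{\bf r}$ and write $G({\bf r})$ and $D_{\bf r}(T)$. With $N=L^2$
and ${\bf k}_{\min}=(2\pi/L,0)$, the susceptibility and the correlation length
are
\begin{align}
\chi({\bf k})&=\sum_{\bf r}G({\bf r})e^{i{\bf k}\cdot{\bf r}} \, ,\\
\xi_L&=\frac{1}{2\sin(\pi/L)}
\left[\frac{\chi(0)}{\chi({\bf k}_{\min})}-1\right]^{1/2} .
\label{eq:xiL}
\end{align}
Since $G({\bf r})$ is the correlation function of the overlap of two replicas,
$\chi({\bf k})\ge0$.

The configurations form a group under sitewise multiplication, whose identity
${\bf 1}$ has all spins up. The gauge transformation $J_e^S=J_e\phi_e(S)$
preserves the distribution of $J$ and satisfies
${\cal H}_{J^S}(S')={\cal H}_J(SS')$. It preserves $Z_\pm$ if $\phi(S)=1$, and
exchanges them if $\phi(S)=-1$. We call the subgroup with $\phi=1$ $\Gamma$.

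We need two published theorems. Pr\'ekopa's theorem\cite{prekopa:73} states that
if $f(J,t)$ is jointly log-concave, then $\int f(J,t)\,dJ$ is log-concave in $t$.
The Brascamp-Lieb inequality\cite{brascamp:76} states that, under a probability
density proportional to $e^{-U}$ with $U$ smooth and $\nabla^2U>0$, a smooth
square-integrable function $f$ satisfies
\begin{equation}
\var f\le \mathrm{E}\big\{\nabla f\cdot(\nabla^2U)^{-1}\nabla f\big\} \, .
\label{eq:BL}
\end{equation}

\section{Results}
\label{results}

We prove three inequalities, valid for every $T>0$. The first relates the
correlation function to the stiffness at the same temperature:
\begin{equation}
\frac{0.77\,T}{D(T)+1.39\,T}\;\le\;1-G\;\le\;\frac{2T}{D(T)} \, .
\label{eq:A}
\end{equation}
The second compares the domain wall with its ground-state counterpart, for
$m\le2L^2$:
\begin{equation}
\big[(\Delta F(T)-\Delta F(0))^2\big]\av^{1/2}
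\le2.6\,LT^{3/2}\sqrt{\ash\beta} \, .
\label{eq:B}
\end{equation}
The third applies when $\phi$ is the product of $k$ distinct bond variables
$\phi_e$, for example along a path:
\begin{equation}
\big[\ln|\langle\phi\rangle|\big]\av\ge-Tk \, ,\qquad G\ge e^{-2Tk} \, .
\label{eq:C}
\end{equation}

Our main result follows from the first two. \textit{In either geometry, if}
\begin{equation}
D(0)\ge\max\big\{T,\;6LT^{3/2}\sqrt{\ash\beta}\,\big\} \, ,
\label{eq:window}
\end{equation}
\textit{then}
\begin{equation}
\frac{T}{4D(0)}\;\le\;1-G\;\le\;\frac{4T}{D(0)} \, .
\label{eq:main}
\end{equation}
Indeed, Eqs.~(\ref{eq:B}) and (\ref{eq:window}) give $|D(T)-D(0)|\le D(0)/2$.
Inserting this and $T\le D(0)$ in Eq.~(\ref{eq:A}) gives Eq.~(\ref{eq:main}).

\medskip
\textit{Derivation of Eq.~(\ref{eq:A}).}
For real $t$ define
\begin{equation}
R(t)=\left[\frac{Z_+}{Z_++e^tZ_-}\right]\av .
\end{equation}
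The numerator is a sum over $S\in\Gamma$. The gauge transformation by $S$
preserves the denominator, so all terms have the same disorder average. Hence
$R(t)=|\Gamma|\,[e^{-W(J,t)}]\av$, where
\begin{equation}
e^{W}=\sum_S\exp\Big\{\beta\sum_eJ_e(\phi_e(S)-1)+t\,\frac{1-\phi(S)}{2}\Big\}
\end{equation}
and the sum is over all configurations. The logarithm of a sum of exponentials
of linear functions is convex, so $W$ is jointly convex in $(J,t)$. The Gaussian
density is log-concave. By Pr\'ekopa's theorem, $\ln R$ is concave on the whole
real line.

A gauge transformation that exchanges $Z_+$ and $Z_-$ gives
\begin{equation}
R(t)=1-R(-t) \, ,
\label{eq:sym}
\end{equation}
so $R(0)=1/2$. Since $1-\langle\phi\rangle^2=4Z_+Z_-/(Z_++Z_-)^2$, we have
$R'(0)=-(1-G)/4$. The slope of $\ln R$ at the origin is therefore $-g$, with
$g=(1-G)/2>0$. A concave function lies below its tangent, so
$R(t)\le\frac12e^{-gt}$ for both signs of $t$. Using Eq.~(\ref{eq:sym}) we obtain
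\begin{equation}
1-\tfrac12e^{gt}\le R(t)\le\tfrac12e^{-gt} \, .
\end{equation}
Put $I=\int_0^\infty R(t)\,dt$. We integrate the upper bound over all $t>0$, and
the lower bound over $0<t<(\ln2)/g$, to get
\begin{equation}
2\ln2-1\le(1-G)\,I\le1 \, .
\label{eq:I}
\end{equation}

The integral can also be done directly. The variable
$X=\ln(Z_+/Z_-)=\beta\Delta F$ has a symmetric distribution, so
\begin{equation}
I=[\ln(1+e^X)]\av=[\ln(2\cosh(X/2))]\av \, .
\end{equation}
Thus $D(T)/2T\le I\le D(T)/2T+\ln2$. Together with Eq.~(\ref{eq:I}) this proves
Eq.~(\ref{eq:A}), because $2(2\ln2-1)>0.77$ and $2\ln2<1.39$.

\medskip
\textit{Derivation of Eq.~(\ref{eq:B}).}
We first bound the sample-to-sample fluctuations of the entropy $s(T)$ of the
system restricted to $\Gamma$. In this step all thermal averages refer to that
system. Its Gibbs probabilities are $P_J(S)=e^{-V(J^S)}$, where
\begin{equation}
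V(J)=\ln\sum_{S\in\Gamma}\exp\Big\{\beta\sum_eJ_e(\phi_e(S)-1)\Big\} \, .
\end{equation}
Draw $J$, and then draw $S$ from $P_J$. By gauge invariance, for any bounded
function $f$,
\begin{equation}
[\langle f(J^S)\rangle]\av=|\Gamma|\,[e^{-V(J)}f(J)]\av \, .
\end{equation}
So $J^S$ has density proportional to $e^{-U}$, with $U(J)=|J|^2/2+V(J)$. The
entropy $s=\langle V(J^S)\rangle$ is the conditional expectation of $V(J^S)$
given $J$. Therefore $\var s\le\var V(J^S)$.

We apply Eq.~(\ref{eq:BL}) to $V$ itself, as is done in bounding the variance of
a log-density.\cite{nguyen:14} Define
\begin{equation}
w_e=\phi_e(S)-\langle\phi_e\rangle \, ,\qquad
A_{ef}=\beta^2\langle w_ew_f\rangle \, ,
\end{equation}
with thermal averages at the interactions $J$. Let $\Phi$ be the diagonal matrix
with entries $\phi_e(S)$. At the point $J^S$, differentiation gives
\begin{equation}
\nabla V=-\beta\,\Phi w \, ,\qquad \nabla^2U=\Phi(1+A)\Phi \, .
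\end{equation}
The quadratic form in Eq.~(\ref{eq:BL}) is then $\beta^2w\cdot(1+A)^{-1}w$, and
its thermal average is $\mathrm{Tr}\,A(1+A)^{-1}$. A positive definite matrix $M$
satisfies $(M^{-1})_{ee}\ge1/M_{ee}$. Taking $M=1+A$, we find
\begin{equation}
\var s\le\big[\mathrm{Tr}\,A(1+A)^{-1}\big]\av
\le\sum_e\left[\frac{A_{ee}}{1+A_{ee}}\right]\av .
\end{equation}

If $\phi_e$ is constant on $\Gamma$, then $A_{ee}=0$. Otherwise
$\langle\phi_e\rangle=\tanh(\beta J_e+b_e)$, where $b_e$ does not depend on
$J_e$, and $A_{ee}=\beta^2/\cosh^2(\beta J_e+b_e)$. The density of $\beta J_e$ is
at most $T/\sqrt{2\pi}$. The substitution $u=\tanh x$ gives
\begin{equation}
\int_{-\infty}^{\infty}\frac{\beta^2\,dx}{\beta^2+\cosh^2x}
=\frac{2\beta\ash\beta}{\sqrt{1+\beta^2}}\le2\ash\beta \, .
\end{equation}
Averaging first over $J_e$, we conclude that
\begin{equation}
\var s(T)\le\sqrt{2/\pi}\;m\,T\ash(1/T) \, .
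\label{eq:entropy}
\end{equation}

The right-hand side of Eq.~(\ref{eq:entropy}) increases with $T$, because
$\ash\beta\ge\beta/\sqrt{1+\beta^2}$. Put $Y_\pm=F_\pm(T)-F_\pm(0)$. Since
$Y_+=-\int_0^Ts(T')\,dT'$, Minkowski's inequality gives
\begin{equation}
\var Y_+\le\sqrt{2/\pi}\;m\,T^3\ash\beta \, .
\end{equation}
By gauge invariance $Y_-$ has the same distribution as $Y_+$, so their means
cancel in $Y_--Y_+=\Delta F(T)-\Delta F(0)$. The root mean square of this
difference is thus at most $2(\var Y_+)^{1/2}$. For $m\le2L^2$ this proves
Eq.~(\ref{eq:B}), since $2(2\sqrt{2/\pi})^{1/2}<2.6$.

\medskip
\textit{Derivation of Eq.~(\ref{eq:C}).}
Label the bonds so that $\phi=\phi_1\cdots\phi_k$. We insert them one at a time,
defining
\begin{equation}
Z^{(j)}=\sum_S\phi_1\cdots\phi_j\,e^{-\beta{\cal H}_J(S)} \, ,
\end{equation}
so that $\langle\phi\rangle=Z^{(k)}/Z^{(0)}$. Splitting the sum according to the
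value of $\phi_j$ gives
\begin{align}
Z^{(j-1)}&=a\,e^{\beta J_j}+b\,e^{-\beta J_j} \, ,\nonumber\\
Z^{(j)}&=a\,e^{\beta J_j}-b\,e^{-\beta J_j} \, ,
\end{align}
where $a$ and $b$ are real and do not depend on $J_j$. By induction, each
$Z^{(j)}$ is nonzero with probability one.

If $ab\le0$, then $|Z^{(j)}|\ge|Z^{(j-1)}|$. If $ab>0$, the ratio
$Z^{(j)}/Z^{(j-1)}$ equals $\tanh\{\beta J_j+\frac12\ln(a/b)\}$. In either case
the negative part of $\ln|Z^{(j)}/Z^{(j-1)}|$ has an average over $J_j$ of at
most
\begin{equation}
\frac{T}{\sqrt{2\pi}}\int_{-\infty}^\infty\ln|\coth x|\,dx
=\frac{\pi^2T}{4\sqrt{2\pi}}<T \, .
\end{equation}
Summing over $j$ gives the first inequality in Eq.~(\ref{eq:C}). The second
follows from Jensen's inequality.

\medskip
\textit{The finite-size exponent.}
Consider the domain-wall geometry. Equation~(\ref{eq:C}) with $k=L$ gives
$1-G\le2TL$. Combining this with Eq.~(\ref{eq:A}) and letting $T\to0$ yields
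$D(0)\ge0.38/L$. Thus $\theta\ge-1$, and Eq.~(\ref{eq:window}) holds at each $L$
for sufficiently small $T$.

More generally, fix $\alpha>2(1-\theta)/3$. Since $\theta\ge-1$, we also have
$\alpha>-\theta$. Equation~(\ref{eq:window}) then holds for all large $L$ and all
$T\le L^{-\alpha}$. Hence
\begin{equation}
1-G=T\,L^{-\theta+o(1)}\qquad(0<T\le L^{-\alpha}) \, ,
\label{eq:fss}
\end{equation}
uniformly in $T$. The finite-size thermal exponent is defined by the variable
$L^{1/\nu}T$ on which a dimensionless quantity such as $G$ depends at low
temperature. Equation~(\ref{eq:fss}) shows that this variable is $L^{-\theta}T$,
which is Eq.~(\ref{eq:nu}). The relation holds size by size: by
Eq.~(\ref{eq:main}), the amplitude of the linear term is $1/D(0)$ to within a
factor of four, whatever the corrections to Eq.~(\ref{eq:theta}).

With the numerical value of $\theta$, the finite-size exponent is $\nu=3.58$, and
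any $\alpha>0.853$ is allowed. For comparison, bounding the entropy by its
maximum value would control $\Delta F(T)-\Delta F(0)$ only for
$T\ll L^{\theta-2}\approx L^{-2.28}$.

Let $L_\times(T)$ be the smallest size at which $G\le1/2$. We have $G>1/2$ if
$D(T)>4T$, by Eq.~(\ref{eq:A}). We have $G\le1/2$ if $D(T)\le T$, because
$\tanh^2(X/2)\le|X|/2$. At every temperature, therefore, $L_\times$ lies between
the first size at which $D(T)\le4T$ and the first at which $D(T)\le T$.

For $-1\le\theta\le0$, fix $\gamma<3/[2(1-\theta)]$. Then $\gamma|\theta|<3/4$,
and for small $T$ Eq.~(\ref{eq:window}) holds at all $L\le T^{-\gamma}$.
Equation~(\ref{eq:main}) shows that $G\to1$ uniformly over these sizes. Hence
\begin{equation}
L_\times(T)\ge T^{-3/[2(1-\theta)]+o(1)} \, .
\end{equation}
The exponent is $1.17$ for the numerical value of $\theta$.

\medskip
\textit{Periodic boundary conditions.}
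Define the harmonic mean $\bar D$ by
$1/\bar D=N^{-1}\sum_{{\bf r}\ne0}1/D_{\bf r}(0)$. Suppose that
Eq.~(\ref{eq:window}) holds for every ${\bf r}\ne0$. Since
$\sum_{\bf k}\chi({\bf k})=N$, summing Eq.~(\ref{eq:main}) over ${\bf r}$ gives
\begin{equation}
\frac{T}{4\bar D}\le1-\frac{\chi(0)}{N}
=\frac1N\sum_{{\bf k}\ne0}\chi({\bf k})\le\frac{4T}{\bar D} \, .
\label{eq:chi}
\end{equation}
Reference~\onlinecite{katzgraber:04} argued from equipartition that
$\chi({\bf k}_{\min})\propto T$. Equation~(\ref{eq:chi}) proves this linear law
for the sum over nonzero wave vectors, and determines its amplitude up to a
constant. Each term of the sum is nonnegative, so for $\bar D\ge8T$,
\begin{equation}
\xi_L\ge\frac{L}{2\pi}\left(\frac{\bar D}{4T}-2\right)^{1/2} .
\end{equation}
If $\bar D\sim L^\theta$, as the droplet theory asserts, this is the law
$\xi_L\sim T^{-1/2}L^{1+\theta/2}$ of Ref.~\onlinecite{katzgraber:04}, obtained
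here as a lower bound.

Finally, Eq.~(\ref{eq:C}) gives
\begin{equation}
G({\bf r})\ge e^{-2T(|r_1|+|r_2|)}
\end{equation}
for all $L$ and ${\bf r}$, with $|r_i|\le L/2$. In any infinite-volume limit, the
exponential decay length along an axis is therefore at least $1/(2T)$.

A bound of the same order holds for $\xi_L$. Use
$\chi({\bf k}_{\min})\le\chi(0)$, the inequality $|\sin x|\ge2|x|/\pi$ for
$|x|\le\pi/2$, and the symmetry between the axes in Eq.~(\ref{eq:xiL}). This
gives
\begin{equation}
\xi_L^2\ge\frac{1}{\pi^2\chi(0)}\sum_{\bf r}|{\bf r}|^2G({\bf r}) \, .
\end{equation}
For $L\ge1/T$, the sites with $|r_i|\le1/(2T)$ have $G\ge e^{-2}$, so
$\chi(0)\ge c/T^2$ at small $T$. Because $G\le1$, at least half of $\chi(0)$
comes from $|{\bf r}|\ge c'\sqrt{\chi(0)}$. Hence $\xi_L\ge c''/T$ for all
$L\ge1/T$ and small $T$, where $c,c',c''$ are positive absolute constants.

\section{Conclusions}
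\label{conclusions}

We have shown that the loss of spin-glass correlations is controlled, at all
sizes and temperatures, by the ratio of $T$ to the mean domain-wall free energy.
In the range (\ref{eq:window}) this free energy can be replaced by the
ground-state domain-wall energy. The relation $1/\nu=-\theta$, previously
supported by scaling arguments and simulations, is thereby proved for the
finite-size exponent in the domain-wall geometry.

We have not proved the corresponding equality in the bulk, where our result is
$\nu\ge1$. Nor have we proved that the correlation length is finite at every
$T>0$. For the crossover length $L_\times$, one step remains: to show that $D(T)$
keeps the form $L^\theta$ until it falls to order $T$.

That step probably requires a different method. Aspelmeier, Bray, and
Moore\cite{aspelmeier:02} argue that the entropy of a domain wall of fractal
dimension $d_s$ is of order $T^{1/2}L^{d_s/2}$. Equation~(\ref{eq:entropy}) gives
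a rigorous upper bound with the same power of $T$, up to a logarithm, and with
$d_s$ replaced by $2$. On their estimate, with $d_s\simeq1.27$
(Ref.~\onlinecite{khoshbakht:18}), $\Delta F(T)$ and $\Delta F(0)$ decorrelate at
$L\sim T^{-1.64}$, well below the expected correlation length. Beyond that size
one would have to compare their distributions, since their values in a given
sample would no longer be close.

\end{document}
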